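\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Incidence divisors and the biextension of Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S.\,Gorchinskiy's theorem that S.\,Bloch's biextension of Chow groups agrees with those coming from intermediate Jacobians, from $K$-cohomology, and from the determinant of cohomology. Each comparison is reduced to finding the divisor of a function on the affine line. For the determinant, Chow categories are replaced by one relation in a Grothendieck group, which moves the diagonal.
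\end{abstract}

\section{Introduction}

How can one tell that two linking invariants of algebraic cycles are the same? Let $X$ be a smooth projective variety of dimension $d$ over an arbitrary field $k$, and let $p+q=d+1$. The linking invariant of S.\,Bloch \cite{Blo} and A.\,Beilinson \cite{Bei} attaches a $k^*$-torsor to two homologically trivial cycle classes of codimensions $p$ and $q$. Sums in either argument go to tensor products, so that these torsors form a {\it biextension} $P_E$. Its natural domain is $(CH^p(X)',CH^q(X)')$, where $CH^q(X)'$ is the annihilator of the higher Chow group $CH^p(X,1)$, and vice versa. These subgroups contain all homologically trivial classes \cite[Lemma 1]{Blo}.

S.\,Gorchinskiy \cite{Gor} compared $P_E$ with the biextensions $P_{HC}$ and $P_{KC}$ given by the products on higher Chow complexes and in $K$-cohomology, and, for $k=\C$, with the Poincar\'e biextension $P_{IJ}$ of intermediate Jacobians. He also showed that the lines $\det R\Gamma(X,\OO_Z\otimes^L\OO_W)$ are the fibers of a biextension $P_{DC}$. His theorem asserts that there are canonical isomorphisms
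$$
P_{HC}\cong P_E,\qquad AJ^*P_{IJ}\cong P_E,\qquad
P_{KC}\cong P_E^{(-1)^{pq}},\qquad P_{DC}\cong P_E .
$$
The second holds over the homologically trivial classes, and the others over $(CH^p(X)',CH^q(X)')$. We prove all of this, including the existence of $P_{DC}$.

The Hodge-theoretic comparison had been obtained in part by S.\,M\"uller-Stach \cite{MS}, and Y.\,Nakayama \cite{Nak25} has extended it to families by means of derived regulators. In \cite{Gor} the second and third isomorphisms are deduced from the multiplicativity of regulators, or alternatively from computations with periods and with adeles. The fourth takes most of the work. It rests on a new construction of J.\,Franke's Chow categories \cite{Fra}, which involves quotients of Picard categories, Quillen's spectral sequence, specialization functors, and deformation to the normal cone.

Our proof has two ingredients. First, we view a rational equivalence as a family $C$ of cycles over $\A^1$. The parameters at which $C$ meets a cycle $W$ form the {\it incidence divisor}. If $r$ is its equation, then the scalar that Bloch attaches to $C$ and $W$ is $r(1)/r(0)$. Each construction produces a rational function on $\A^1$, and since $k[t]^*=k^*$, it is enough to find the divisor of this function. This is a question about ordinary intersection numbers, whose answer is classical. No regulators, adeles, or reciprocity laws are needed.

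Second, we move the diagonal of $X\times X$ in a Grothendieck group. One move trivializes at once all the determinant lines that occur in a given argument, compatibly with all exact sequences. The remaining checks concern homomorphisms from $K_0$ to $k^*$. Thus $P_{DC}$ is constructed with no higher $K$-theory and no Chow categories.

Several of these ideas have precedents. Incidence divisors go back to P.\,Griffiths. The divisor of a tautological section is computed in \cite{KM} for determinants, and was computed by Seibold for Bloch's line bundle (see the account in \cite{Nak25}); a Hodge-theoretic counterpart is \cite{Nak26}. Linking by a cup product with supports is Beilinson's device \cite{Bei}, and the determinant construction for curves is P.\,Deligne's \cite{Del87}. The closest precedent of Lemma~\ref{lemma-cycle} is the theorem of J.\,Ross \cite{Ross}, also obtained by moving cycles, that the determinant line bundle descends from Hilbert schemes to Chow varieties. Our treatment of $P_{HC}$ is essentially that of \cite{Gor}. Section~\ref{sec-IJ} condenses the period computation given there, keeping its formula and its use of correspondences.

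Section~\ref{sec-prelim} states the classical results that we use, and Section~\ref{sec-general} recalls how biextensions are defined. The four isomorphisms are Propositions~\ref{prop-HC}, \ref{prop-IJ}, \ref{prop-KC}, and~\ref{prop-DC}. The formula for the Weil pairing follows in Section~\ref{sec-Weil}.

\section{Preliminary results}\label{sec-prelim}

We keep $X$, $d$, $p$, $q$ as above and assume $1\le p,q\le d$, since otherwise one of the two Chow groups vanishes. The letters $Z$ and $W$ denote cycles on $X$ of codimensions $p$ and $q$, with supports $|Z|$ and $|W|$. Their dimensions are $q-1$ and $p-1$. We put $M=X\times X$ and denote the diagonal by $\Delta$.

\subsection{Facts on higher Chow groups}\label{sec-Chow}

We use the cubical higher Chow complex $Z^n(Y,\bullet)$, built from cycles on $Y\times\A^m$ with faces $t_i=0,1$; see \cite{Lev} for its equivalence with the simplicial one. In degree one it is generated by {\it families}, that is, cycles $C$ on $Y\times\A^1$ with no component inside the fibers $t=0,1$. The differential is $\partial C=C_1-C_0$. For irreducible $C$ we also write $C_0$, $C_1$ for the scheme-theoretic fibers.

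For a finite set $\Sc$ of irreducible closed subsets of $Y$, let $Z^n_{\Sc}(Y,\bullet)$ be the subcomplex of cycles that meet properly the product of each member of $\Sc$ with each face. The next statement is the moving lemma of Chow, Bloch, and Levine; see \cite[Theorem 1.10]{KL}.

\begin{lemma}\label{lemma-moving}
If $Y$ is smooth and projective, then the inclusion $Z^n_{\Sc}(Y,\bullet)\subset Z^n(Y,\bullet)$ is a quasiisomorphism.
\end{lemma}

On $X$, the letters $C$ and $D$ denote families of codimensions $p$ and $q$.

\begin{defin}
A family $C$ is {\it admissible} for $W$ if $|C|\cap(|W|\times\A^1)$ is finite and has no point over $t=0,1$. The {\it incidence divisor} is then the push-forward of $C\cdot(W\times\A^1)$ to $\A^1$. We write it as $\div(r)$ with $r\in k(t)^*$ and put
$$
C(W)=r(1)/r(0)\in k^*.
$$
The scalar $D(Z)$ is defined in the same way.
\end{defin}

By Lemma~\ref{lemma-moving}, a rationally trivial cycle disjoint from $W$ is the boundary of an admissible family, and every class in $CH^p(X,1)$ contains an admissible family. Also, any given $C$ becomes admissible after $W$ is moved in its class. Indeed, it suffices that for each component of $C$, the cycle $W$ meet properly its two end fibers and the closure of its image in $X$.

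The product of higher Chow complexes is defined by the diagram
$$
Z^p(X,\bullet)\otimes Z^q(X,\bullet)\to Z^{d+1}(M,\bullet)\supset
Z^{d+1}_{\Delta}(M,\bullet)\to Z^{d+1}(X,\bullet).
$$
The cokernel of the inclusion is an acyclic complex of free abelian groups, so the inclusion has a retraction. Use it, push forward to the point, and apply the isomorphism $CH^1(k,1)\cong k^*$, $\div(r)\mapsto r(1)/r(0)$. The result is a morphism of complexes $\phi:Z^p(X,\bullet)\otimes Z^q(X,\bullet)\to k^*[1]$ such that, for admissible families,
\begin{equation}\label{eq-phi}
\phi(C\otimes W)=C(W),\qquad \phi(Z\otimes D)=D(Z).
\end{equation}
Let $CH^q(X)'$ be the annihilator of $CH^p(X,1)$ under $\phi$, and let $Z^q(X)'$ be its preimage in the group of cycles. Thus $W\in Z^q(X)'$ if and only if $C(W)=1$ for all admissible $C$ with $\partial C=0$. The same notation applies with $p$ and $q$ exchanged.

\begin{rmk}\label{rmk-chains}
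Here is the translation into the language of $K_1$-chains $\sum(Y_j,f_j)$ used in \cite{Gor}. A pair $(Y,f)$ corresponds to its graph $\{(t-1)/t=f\}$, a family with boundary $\div(f)$. If $Y\cap|W|$ is finite and $f$ is a unit there, the value of this family on $W$ is the usual product $\prod_x\mathrm{Nm}_{k(x)/k}f(x)^{(Y,W;x)}$. Taking graphs gives the standard identification of closed chains modulo tame symbols with $CH^p(X,1)$.

In \cite{Gor} membership in $Z^q(X)'$ is tested on chains that meet $W$ properly, hence only on admissible families whose closure meets $|W|\times\P^1$ in a finite set. This defines the same group. Indeed, let $\partial C=0$. Move $\Delta$ to a correspondence $\Theta$ that meets properly all products $S\times X$ and $S\times|W|$, where $S$ is $X$, an end fiber of a component of $C$, or the closure of the image of a component. Then $\Theta_*C$ is a closed family of the restricted kind, $\Theta^*W$ is rationally equivalent to $W$, and $(\Theta_*C)(W)=C(\Theta^*W)$ by the projection formula.
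\end{rmk}

\subsection{Facts on the Abel--Jacobi map}\label{sec-AJ}

Here $k=\C$ and cohomology has complex coefficients. A class is {\it integral} if it comes from integral cohomology. Let $A$, $B$ be disjoint closed subvarieties of a smooth projective variety $Y$ of dimension $n$. The groups $H^i(Y\setminus A,B)$ and $H^{2n-i}(Y\setminus B,A)$ carry mixed Hodge structures, which are dual under $(x,y)=\int x\cup y$; see \cite{Del74,Fuj}. Pull-backs and their transposes, the Gysin maps, are morphisms of mixed Hodge structures up to the usual twist. They commute with the {\it residue} $H^i(Y\setminus A,B)\to H^{i+1}_A(Y)$, and they act on cycle classes by pull-back and push-forward of cycles. On $\P^1$ the residue of $\frac{1}{2\pi i}d\log f$ is $\div(f)$.

Let $Z$ be homologically trivial, and let $A\supset|Z|$ and $B$ be disjoint closed subsets of $X$ of codimensions $p$ and $q$. For dimension reasons there is an exact sequence
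$$
0\to H^{2p-1}(X,B)\to H^{2p-1}(X\setminus A,B)\to H^{2p}_A(X)\to H^{2p}(X).
$$
It is also exact with integer coefficients and, by strictness, on $F^p$. Hence $Z$ has a {\it lift}: a pair $(\gamma,\eta)$ of classes in $H^{2p-1}(X\setminus A,B)$, both with residue $Z$, such that $\gamma$ is integral and $\eta\in F^p$.

Let $a\in H^{2p-1}(X)$ be the image of $\gamma-\eta\in H^{2p-1}(X,B)$. The class $\gamma$ is dual to a chain $\Gamma$ with boundary $Z$, and $\eta$ is orthogonal to $F^q$. So $(a,\omega)=\int_\Gamma\omega$ for closed forms $\omega$ in $F^q$. In other words, $a$ represents $AJ(Z)$ in the intermediate Jacobian $J^{2p-1}(X)$, the quotient of $H^{2p-1}(X)$ by $F^p$ and the integral classes.

\subsection{Facts on $K$-cohomology}\label{sec-K}

Let $Y$ be a smooth variety. By a {\it cochain} of the Zariski sheaf $\K_n$ we mean a global section of its cosimplicial Godement resolution. Cochains extend from open subsets, can be pulled back, and have a cup product, written $ab$. The support of $ab$ lies in the intersection of the supports.

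By \cite{Qui}, the Gersten complex is another flabby resolution of $\K_n$. We normalize its differential as in \cite{Rost}: the boundary of $\{\pi\}\cdot x$, for a uniformizer $\pi$ and an unramified $x$, is the reduction of $x$. Thus $H^n(Y,\K_n)=CH^n(Y)$, and for a closed subset $S$ of codimension $n$, the group $H^n_S(Y,\K_n)$ consists of the codimension $n$ cycles supported on $S$. We say that a cocycle {\it represents} a cycle $V$ {\it on} $S$ if it is supported on $S$ and has class $V$ in this group. Flat pull-backs and proper push-forwards act on Gersten complexes. In particular, there is a push-forward $\tr:H^d(X,\K_{d+1})\to k^*$. We need two more standard facts.

\begin{itemize}
\item[(K1)] Restriction to a smooth divisor $\{g=0\}$ is computed on Gersten complexes by specialization, that is, by multiplying by $\{g\}$ and taking the boundary. So it commutes with proper push-forward, and it acts in the obvious way on cycles that meet the divisor properly and on functions that are units at the generic points of the intersection.

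\item[(K2)] If $v$ and $v'$ represent properly intersecting cycles $V$ and $V'$ of codimensions $m$ and $n$ on their supports, then $vv'$ represents $(-1)^{mn}V\cdot V'$ on $|V|\cap|V'|$ (see \cite{Gra,Gil}).
\end{itemize}

Fact (K1) holds because specialization is a morphism of resolutions extending restriction on $\K_n$; its formal properties are in \cite[\S4]{Rost}. To fix the sign in (K2), we recall its origin. The cross product of Gersten complexes \cite[\S14]{Rost} becomes a morphism of resolutions when multiplied by $(-1)^{mj}$, where $j$ is the degree of the second factor. So $v\times v'$ represents $(-1)^{mn}V\times V'$. One then restricts to the diagonal by applying (K1) to its local equations one at a time.

\subsection{Facts on determinant of cohomology}\label{sec-det}

Sheaves here and in Section~\ref{sec-DC} are coherent. Let $T$ be a point, $\A^1$, or $\A^2$. For sheaves $E$ on $M\times T$ and $G$ on $M$, consider the graded line bundles
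$$
\lambda(E,G)=\det R\mathrm{pr}_{T*}(E\otimes^L\mathrm{pr}_M^*G),\qquad
\lambda(E)=\lambda(E,\OO_\Delta)
$$
on $T$. For sheaves $F$, $G$ on $X$ we have $\lambda(F\boxtimes G)=\det R\Gamma(X,F\otimes^LG)$. We use the following properties; see \cite{KM} and \cite[\S4]{Del87}.

\begin{itemize}
\item[(D1)] The bundle $\lambda(E,G)$ is multiplicative in short exact sequences of either argument, and the two multiplicativity isomorphisms commute (with the Koszul sign rule).
\item[(D2)] Where the supports do not meet, $\lambda(E,G)$ has degree zero and a tautological generator $\one$, compatible with (D1).
\item[(D3)] All this commutes with restriction to a hyperplane of $T$ whose equation is not a zero divisor on $E$.
\item[(D4)] If $T=\A^1$ and the supports meet in a finite set, then the divisor of the rational section $\one$ is the push-forward of the alternating sum of the zero-cycles of the sheaves $\mathcal{T}or_i(E,\mathrm{pr}_M^*G)$.
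\end{itemize}

\begin{lemma}\label{lemma-K0}
Let $S$ be a closed subset of a smooth projective variety $Y$, and let $F$ be a sheaf of dimension at most $n$, where $n+\dim S<\dim Y$. Then $[F]=[F_+]-[F_-]$ in the Grothendieck group of sheaves of dimension at most $n+1$, where $F_\pm$ have dimension at most $n$ and supports disjoint from $S$.
\end{lemma}
\begin{proof}
Modulo classes of sheaves of dimension less than $n$, the class $[F]$ depends only on the $n$-cycle of $F$. It even depends only on the rational equivalence class of this cycle. Indeed, for a rational function $f$ on an $(n+1)$-dimensional subvariety $V$, choose a nonzero ideal $I\subset\OO_V$ with $fI\subset\OO_V$. Then $\OO_V/fI$ and $\OO_V/I$ have the same class, and their cycles differ by $\div(f)$. Now move the cycle of $F$ off $S$ and use induction on $n$.
\end{proof}

\section{General facts on biextensions}\label{sec-general}

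\subsection{Quotient biextensions}\label{sec-quot}

A biextension $Q$ of abelian groups $(A,B)$ by $k^*$ consists of $k^*$-torsors $Q_{(a,b)}$ with two commutative and associative partial products, one in each argument, that commute with each other. The units identify $Q_{(0,b)}$ and $Q_{(a,0)}$ with $k^*$.

Let $A_0\subset A$ and $B_0\subset B$ be subgroups. Suppose that $Q$ has bimultiplicative sections over $A_0\times B$ and over $A\times B_0$ that agree over $A_0\times B_0$. Multiplication by these sections defines commuting actions of $A_0$ and $B_0$ on $Q$. The quotient is a biextension of $(A/A_0,B/B_0)$ with the same fibers, in which the given sections become the units.

\subsection{Pairings between complexes}\label{sec-pair}

Let $A^\bullet\otimes B^\bullet\to E^\bullet$, $a\otimes b\mapsto ab$, be a morphism of complexes. Suppose that $H^{m+n}(E^\bullet)=0$ and that a homomorphism $\tr:H^{m+n-1}(E^\bullet)\to k^*$ is given. Let $H^m(A^\bullet)'$ and $H^n(B^\bullet)'$ be the annihilators of $H^{n-1}(B^\bullet)$ and $H^{m-1}(A^\bullet)$.

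For cocycles $a$, $b$ with classes in these annihilators, the solutions of $dx=-ab$ modulo coboundaries form a torsor under $H^{m+n-1}(E^\bullet)$. Push it out along $\tr$. Addition of solutions makes the resulting $k^*$-torsors a biextension. The solutions $-hb$ over $(dh,b)$ and $-(-1)^mah'$ over $(a,dh')$ give sections that do not depend on $h$ and $h'$. They agree over $(dh,dh')$, where they differ by $\pm d(hh')$. The quotient is a biextension $P$ of $(H^m(A^\bullet)',H^n(B^\bullet)')$. If $ab=0$, the solution $x=0$ defines an element $[a,b]\in P$, and we have
\begin{equation}\label{eq-pair}
[dh,b]=\tr(hb),\qquad [a,dh']=\tr((-1)^mah').
\end{equation}

If $E^\bullet$ is $k^*$ placed in degree $m+n-1$, then all $[a,b]$ are defined, and \eqref{eq-pair} is the presentation by which \cite[Section 3.2]{Gor} describes the biextension of a derived pairing. Truncation and passage to free resolutions reduce the general case to this one without changing $P$.

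\subsection{Poincar\'e biextension}\label{sec-Poinc}

Let $k=\C$ and $\e(x)=\exp(2\pi ix)$. The Poincar\'e biextension $P_{IJ}$ of $(J^{2p-1}(X),J^{2q-1}(X))$ is a quotient of the trivial biextension; see \cite[Section 3.2]{Hai} and \cite[Section 3.3]{Gor}. It is generated by bimultiplicative elements $[a,b]$, for $a\in H^{2p-1}(X)$ and $b\in H^{2q-1}(X)$, subject to
\begin{equation}\label{eq-Poinc}
[\gamma+\eta,b]=\e((\gamma,b)),\qquad [a,\gamma'+\eta']=\e((a,\eta'))
\end{equation}
for integral $\gamma$, $\gamma'$ and for $\eta\in F^p$, $\eta'\in F^q$.

\section{Biextensions over Chow groups}

\subsection{Explicit construction}\label{sec-E}

\begin{defin}
Let $P$ be a biextension of subgroups $A\subset CH^p(X)$ and $B\subset CH^q(X)$ by $k^*$. A {\it symbol} in $P$ assigns an element $s(Z,W)\in P_{([Z],[W])}$ to each pair of disjoint cycles with classes in $A$ and $B$. It must be multiplicative in each argument and satisfy, for admissible families,
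\begin{equation}\label{eq-symbol}
s(\partial C,W)=C(W),\qquad s(Z,\partial D)=D(Z).
\end{equation}
\end{defin}

Bloch's biextension $P_E$ of $(CH^p(X)',CH^q(X)')$ is by definition generated by elements $s(Z,W)$ subject to these rules (see Remark~\ref{rmk-chains}). The direction of the gluing is that of Deligne's rule $s(\div(f),W)=f(W)$ on a curve. The opposite convention would invert the scalars in \eqref{eq-pair}, \eqref{eq-Poinc}, and \eqref{eq-symbol} simultaneously, and would replace $\det$ by its dual in Section~\ref{sec-DC}.

Let $P_{HC}$ be the biextension attached by Section~\ref{sec-pair} to the pairing $\phi$, with $m=n=0$. The next statement shows in particular that the rules defining $P_E$ are consistent.

\begin{prop}\label{prop-HC}
\hspace{0cm}
\begin{itemize}
\item[(i)] If a biextension of $(A,B)$ has a symbol, then $A\subset CH^p(X)'$ and $B\subset CH^q(X)'$. Between two biextensions of $(A,B)$ with symbols there is a unique isomorphism that preserves the symbols.
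\item[(ii)] The biextension $P_{HC}$ has a symbol, so $P_{HC}\cong P_E$ canonically.
\end{itemize}
\end{prop}
\begin{proof}
(i) If $C$ is admissible and $\partial C=0$, then $C(W)=s(0,W)=1$. This and the symmetric statement give the inclusions.

Every pair of classes has disjoint representatives, so the isomorphism must be given by $s(Z,W)\mapsto s'(Z,W)$. Let $(Z',W')$ be other disjoint representatives, and choose $Z''$ in the class of $Z$ disjoint from $W$ and $W'$. At each step of the sequence $(Z,W)$, $(Z'',W)$, $(Z'',W')$, $(Z',W')$, one cycle changes by the boundary of a family admissible for the other. By \eqref{eq-symbol}, both symbols change by the same scalar, so the map is well defined. It respects the two products because the symbols do.

(ii) Put $s(Z,W)=[Z,W]$ and compare \eqref{eq-phi} with \eqref{eq-pair}.
\end{proof}

It remains to find a symbol in each of the other three constructions.

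\subsection{Intermediate Jacobians construction}\label{sec-IJ}

\begin{prop}\label{prop-IJ}
For $k=\C$, the biextension $AJ^*P_{IJ}$ is canonically isomorphic to the restriction of $P_E$ to homologically trivial classes.
\end{prop}
\begin{proof}
Let $Z$ and $W$ be disjoint and homologically trivial. Choose disjoint closed sets $A\supset|Z|$ and $B\supset|W|$ of codimensions $p$ and $q$. Choose lifts $(\gamma,\eta)$ of $Z$ and $(\gamma',\eta')$ of $W$, with associated classes $a$ and $b$ as in Section~\ref{sec-AJ}. Put
$$
s(Z,W)=\e((\gamma,\eta'))\,[a,b].
$$
By \eqref{eq-Poinc}, changing $\eta$ or $\gamma'$ has no effect. Changing $\gamma$ by $\gamma_0$, or $\eta'$ by $\eta_0'$, multiplies $s(Z,W)$ by
$$
\e\big((\gamma_0,\eta')+(\gamma_0,\gamma'-\eta')\big)=1
\quad\text{or}\quad
\e\big((\gamma,\eta_0')-(\gamma-\eta,\eta_0')\big)=1,
$$
because $(\gamma_0,\gamma')$ is an integer and $(\eta,\eta_0')=0$. The maps induced by enlarging $A$ or $B$ are adjoint and take lifts to lifts. So $s$ is well defined and bimultiplicative.

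On $\P^1$ we may take $\eta'=\frac{1}{2\pi i}d\log f$ for the divisor of $f$. This gives
\begin{equation}\label{eq-line}
s_{\P^1}\Big(\sum n_x\{x\},\div(f)\Big)=\prod f(x)^{n_x}.
\end{equation}

We reduce \eqref{eq-symbol} to this case. We may assume that $C$ is irreducible. Let $V$ be a resolution of its closure in $X\times\P^1$, with projections $u:V\to X$ and $v:V\to\P^1$; it has dimension $q$. Put $A=|C_0|\cup|C_1|$ and $B=|W|$, and let $\Sigma$ consist of $\infty$ and the parameters at which $C$ meets $B$. Then $u(v^{-1}\{0,1\})\subset A$ and $u^{-1}(B)\subset v^{-1}(\Sigma)$. Using the disjoint subsets $v^{-1}\{0,1\}$ and $v^{-1}(\Sigma)$ of $V$, we obtain adjoint maps
\begin{align*}
u_*v^*&:H^1(\P^1\setminus\{0,1\},\Sigma)\to H^{2p-1}(X\setminus A,B),\\
v_*u^*&:H^{2q-1}(X\setminus B,A)\to H^1(\P^1\setminus\Sigma,\{0,1\}).
\end{align*}
The first takes a lift of $\{1\}-\{0\}$ to a lift of $\partial C$, for which $a=0$ because $H^1(\P^1)=0$. The second takes a lift of $W$ to a lift of a divisor whose affine part is the incidence divisor. Being a residue, this divisor has degree zero, so it is the divisor of $r$ on $\P^1$. Adjointness and \eqref{eq-line} give
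$$
s(\partial C,W)=s_{\P^1}(\{1\}-\{0\},\div(r))=r(1)/r(0).
$$
In the same way $s(Z,\partial D)=s_{\P^1}(\div(r),\{1\}-\{0\})$, where $r$ now belongs to $D$ and $Z$. By \eqref{eq-line} with $f=(t-1)/t$, this is again $r(1)/r(0)$. Thus $s$ is a symbol, and Proposition~\ref{prop-HC} applies.
\end{proof}

\subsection{$K$-cohomology construction}\label{sec-KC}

Since $H^{d+1}(X,\K_{d+1})=0$, Section~\ref{sec-pair} applies to the cup product of cochains and the map $\tr$. It gives a biextension $P_{KC}$ of $(H^p(X,\K_p)',H^q(X,\K_q)')$. For a cochain $h$ on $X\times\A^1$, let $h_0$ and $h_1$ be its restrictions to $t=0$ and $t=1$.

\begin{lemma}\label{lemma-K}
Let $C$ be admissible for $W$, and let $w$ represent $W$ on $|W|$. If $h$ is a cochain of $\K_p$ on $X\times\A^1$ such that $dh$ represents $C$ on $|C|$, then
$$
\tr(h_1w)/\tr(h_0w)=C(W)^{(-1)^{pq}}.
$$
The same holds for $D$ and $Z$, with $(-1)^pzh_i$ in place of $h_iw$.
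\end{lemma}
\begin{proof}
Pull $w$ back to $X\times\A^1$. By (K2), the cocycle $d(hw)=(dh)w$ represents $(-1)^{pq}C\cdot(W\times\A^1)$ on a finite set. Let $U\subset\A^1$ be the complement of the image of this set. On $X\times U$ the cochain $hw$ is a cocycle, and its class pushes forward to a unit $f\in H^0(U,\K_1)$. Push-forward commutes with the Gersten differential, so $\div(f)$ is $(-1)^{pq}$ times the incidence divisor. Hence $f$ is a constant multiple of $r^{(-1)^{pq}}$. Finally, $f(i)=\tr(h_iw)$ for $i=0,1$ by (K1). For $D$, use $d((-1)^pzh)=z\,dh$.
\end{proof}

\begin{prop}\label{prop-KC}
We have $H^p(X,\K_p)'=CH^p(X)'$ and $H^q(X,\K_q)'=CH^q(X)'$, and $P_{KC}$ is canonically isomorphic to $P_E^{(-1)^{pq}}$.
\end{prop}
\begin{proof}
Represent disjoint cycles $Z$, $W$ with classes in the domain of $P_{KC}$ by cocycles $z$, $w$ on disjoint closed sets. Then $zw=0$, and we put $s(Z,W)=[z,w]$. Another choice of $z$ differs by $db$ with $b$ supported away from $w$, and $[db,w]=\tr(bw)=1$. The same applies to $w$. So $s$ is well defined and bimultiplicative.

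Let $C$ be admissible for $W$. Subtracting $C_0\times\A^1$ changes neither $\partial C$ nor $C(W)$, so we may assume $C_0=0$. Then the class of $C$ in $CH^p(X\times\A^1)=CH^p(X)$ vanishes, and there is a cochain $h$ as in Lemma~\ref{lemma-K}. By (K1), the cocycle $dh_i$ represents $C_i$ on a set disjoint from $W$, so $\tr(h_iw)=s(C_i,W)$ by \eqref{eq-pair}. The lemma gives $s(\partial C,W)=C(W)^{(-1)^{pq}}$, and likewise in the second argument. Thus $s$ defines a symbol in $P_{KC}^{(-1)^{pq}}$.

By Proposition~\ref{prop-HC} and symmetry, it remains to show that every $W\in Z^q(X)'$ annihilates $H^{p-1}(X,\K_p)$. Represent a class $\xi$ in this group by a Gersten cocycle $\sum(Y_j,f_j)$, and consider the chain
$$
\alpha=\sum\,(Y_j\times\A^1,\;1-t+tf_j).
$$
It specializes to zero at $t=0$ and to the given cocycle at $t=1$. So $C=\div(\alpha)$ is a family with $\partial C=0$. Move $W$ so that $C$ is admissible. On the complement of $|C|$ choose a Godement cocycle in the class of $\alpha$, and extend it to a cochain $h$ on $X\times\A^1$. Then $dh$ represents $C$ on $|C|$. By (K1), the classes of $h_0$ and $h_1$ on a neighborhood of $|W|$ are $0$ and $\xi$. Lemma~\ref{lemma-K} gives $\tr(\xi\cup[W])=C(W)^{(-1)^{pq}}=1$.
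\end{proof}

\subsection{Determinant of cohomology construction}\label{sec-DC}

\begin{defin}
A {\it displacement} of the diagonal is a pair of exact sequences
$$
0\to G'\to\OO_\Delta\oplus G_-\oplus G\to G''\to0,\qquad
0\to G'\to G_+\oplus G\to G''\to0
$$
of sheaves on $M$ of dimension at most $d+1$, in which $G_+$ and $G_-$ have dimension at most $d$. It {\it avoids} a subset of $M$ if the supports of $G_\pm$ miss this subset.
\end{defin}

Every closed subset of dimension at most $d-1$ is avoided by some displacement. Indeed, Lemma~\ref{lemma-K0} gives an equality $[\OO_\Delta\oplus G_-]=[G_+]$, and by Heller's elementary criterion \cite{Hel}, any equality of two classes in the Grothendieck group of an abelian category is witnessed by two sequences of this form.

By (D1), after cancelling $\lambda(E,G)$, a displacement gives isomorphisms
$$
\lambda(E)\otimes\lambda(E,G_-)\cong\lambda(E,G_+)
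$$
that are compatible with exact sequences in $E$. Suppose that the displacement avoids the image of $\Supp E$ in $M$. Then, by (D2), the bundle $\lambda(E)$ has degree zero and acquires a nowhere vanishing section $\eps(E)$. These sections are multiplicative in exact sequences and commute with restriction as in (D3). If $\Supp E$ misses all the sheaves of the displacement, then $\eps(E)=\one$. In particular, the trivial displacement, with $G_+=G''=\OO_\Delta$ and the other sheaves zero, has $\eps=\one$.

\begin{lemma}\label{lemma-cycle}
Fix two displacements, with sections $\eps$ and $\eps'$. For sheaves $E$ on $M$ of dimension at most $d-1$ whose support is avoided by both, the ratio $\rho(E)=\eps(E)/\eps'(E)\in k^*$ is a multiplicative function of the $(d-1)$-cycle of~$E$.
\end{lemma}
\begin{proof}
Since $\rho$ is multiplicative in exact sequences, it suffices to prove that $\rho(E)=1$ when $n=\dim E\le d-2$. By induction on $n$, we may assume that $\rho(E)$ depends only on the $n$-cycle $V$ of $E$; write it as $\rho(V)$.

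Let $B$ be the union of the supports of the sheaves $G_\pm$ in both displacements, and let $B'$ be the union of the supports of all their sheaves. So $\dim B\le d$ and $\dim B'\le d+1$. By Lemma~\ref{lemma-moving}, the complex of cycles meeting both $B$ and $B'$ properly is quasiisomorphic to that of cycles meeting $B$ properly. Hence $V=V'+\partial N$, where $V'$ meets $B'$ properly and the family $N$ meets $B\times\A^1$ properly. As $n\le d-2$, both intersections are empty.

Thus $\rho(V')=1$. For each component $N'$ of $N$, the ratio $\eps(\OO_{N'})/\eps'(\OO_{N'})$ is a unit on $\A^1$, so it has equal values at $0$ and $1$. Hence $\rho(\partial N)=1$ as well.
\end{proof}

For cycles $Z=\sum m_iZ_i$ and $W=\sum n_jW_j$ put
$$
\langle Z,W\rangle=\Big(\bigotimes_{i,j}\det R\Gamma(X,\OO_{Z_i}\otimes^L\OO_{W_j})^{\otimes m_in_j}\Big)\setminus\{0\}.
$$
All the lines here have degree zero, so no signs arise, and these torsors form a biextension of $(Z^p(X),Z^q(X))$.

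Let $F$ and $G$ be sheaves on $X$ of codimensions at least $p$ and $q$, whose cycles in these codimensions are $Z$ and $W$. Choose a displacement that avoids $\Supp F\times\Supp G$, and define an isomorphism
\begin{equation}\label{eq-ident}
\lambda(F\boxtimes G)\setminus\{0\}\cong\langle Z,W\rangle,\qquad
\eps(F\boxtimes G)\mapsto\prod_{i,j}\eps(\OO_{Z_i}\boxtimes\OO_{W_j})^{m_in_j}.
\end{equation}
The $(d-1)$-cycle of $F\boxtimes G$ is $Z\times W$, so by Lemma~\ref{lemma-cycle} this isomorphism does not depend on the displacement. If $F$ and $G$ have disjoint supports, the trivial displacement shows that it preserves $\one$.

Let $C$ be an irreducible family. The line bundle $\lambda(\OO_C\boxtimes G)$ on $\A^1$ has a nowhere vanishing section $\sigma$, unique up to a constant. By (D3) and \eqref{eq-ident} we get a canonical element
$$
\tau(C,G)=\sigma(1)/\sigma(0)\in\langle\partial C,W\rangle.
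$$
Put $\tau(C,W)=\tau(C,\OO_W)$ for irreducible $W$, and extend this bimultiplicatively to all $C$ and $W$. Define $\tau(Z,D)\in\langle Z,\partial D\rangle$ symmetrically. No general position is required here.

\begin{lemma}\label{lemma-tau}
\hspace{0cm}
\begin{itemize}
\item[(i)] If $C$ is irreducible and $W$ is the cycle of $G$, then $\tau(C,G)=\tau(C,W)$.
\item[(ii)] For all $C$ and $D$ we have $\tau(C,\partial D)=\tau(\partial C,D)$.
\item[(iii)] For admissible families, $\one=C(W)\,\tau(C,W)$ and $\one=D(Z)\,\tau(Z,D)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) In the Grothendieck group of sheaves supported on $\Supp G$, write $[G]=\sum n_j[\OO_{W_j}]+\sum\pm[G_l]$, where each $G_l$ has dimension at most $p-2$. Let $Y$ be the closure of the image of $C$ in $X$, so $\dim Y\le q$. The sets $(|C_0|\cup|C_1|)\times\Supp G$ and $Y\times\Supp G_l$ have dimension at most $d-1$. Choose a displacement that avoids them all. For a sheaf $H$ supported on $\Supp G$, define $c(H)\in k^*$ by
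$$
\tau(C,H)=c(H)\,\eps(\OO_{C_1}\boxtimes H)/\eps(\OO_{C_0}\boxtimes H).
$$
The function $c$ is multiplicative in exact sequences. Also $c(G_l)=1$, because for $G_l$ we may take $\sigma=\eps(\OO_C\boxtimes G_l)$. So $c(G)=\prod c(\OO_{W_j})^{n_j}$, and by \eqref{eq-ident} this is the assertion.

(ii) We may assume that $C$ and $D$ are irreducible. Let $\sigma$ be a nowhere vanishing section of $\lambda(\OO_C\boxtimes\OO_D)$ on $\A^2$. Restrict it to $\A^1\times\{0\}$ and $\A^1\times\{1\}$ and apply (i) to $\OO_{D_0}$ and $\OO_{D_1}$. This gives
$$
\tau(C,\partial D)=\frac{\sigma(1,1)\,\sigma(0,0)}{\sigma(0,1)\,\sigma(1,0)}.
$$
The other two sides of the square give the same expression for $\tau(\partial C,D)$.

(iii) We may assume that $C$ and $W$ are irreducible. By (D4) and Serre's Tor formula for intersection multiplicities \cite{Ser}, the divisor of the rational section $\one$ of $\lambda(\OO_C\boxtimes\OO_W)$ is the incidence divisor. So we may take $\sigma=\one/r$. The second equality is symmetric.
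\end{proof}

\begin{prop}\label{prop-DC}
The elements $\tau$ descend the torsors $\langle Z,W\rangle$ to a biextension $P_{DC}$ of $(CH^p(X)',CH^q(X)')$. For all $Z\in Z^p(X)'$ and $W\in Z^q(X)'$, its fiber over $([Z],[W])$ is canonically $\langle Z,W\rangle$. It is canonically isomorphic to $P_E$.
\end{prop}
\begin{proof}
Let $\partial C=0$ and $W\in Z^q(X)'$, so that $\tau(C,W)\in k^*$. By Lemma~\ref{lemma-tau}(ii) we have $\tau(C,\partial D)=1$ for all $D$, so this scalar depends only on the class of $W$. Move $W$ so that $C$ is admissible. Then Lemma~\ref{lemma-tau}(iii) gives $\tau(C,W)=C(W)^{-1}=1$.

It follows that for any $C$, the element $\tau(C,W)$ depends only on $\partial C$ and $W$. The same holds in the second argument. We obtain two bimultiplicative sections, which agree on pairs of rationally trivial cycles by Lemma~\ref{lemma-tau}(ii). Section~\ref{sec-quot} now defines $P_{DC}$, with the elements $\tau$ as units. By Lemma~\ref{lemma-tau}(iii), the tautological generators $s(Z,W)=\one$ form a symbol, and Proposition~\ref{prop-HC} applies.
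\end{proof}

\begin{rmk}
The identification \eqref{eq-ident} is forced. For $G=\OO_W$ with $W$ irreducible, it is the only one that is multiplicative in exact sequences in $F$, is the identity for $F=\OO_Z$ with $Z$ irreducible, and preserves $\one$. Indeed, the ratio of two such identifications is a character of the Grothendieck group of sheaves of codimension at least $p$. By Lemma~\ref{lemma-K0}, this group is generated by the sheaves $\OO_Z$ and the sheaves supported away from $W$.
\end{rmk}

\subsection{Consequences for the Weil pairing}\label{sec-Weil}

The $l$-th power of the fiber of a biextension over a pair of $l$-torsion elements has two trivializations, one from each argument. Their ratio is the Weil pairing $\phi_l$.

\begin{corol}
Let $Z\in Z^p(X)'$ and $W\in Z^q(X)'$, and suppose that $lZ=\partial C$ and $lW=\partial D$ for an integer $l\ge1$ and admissible families $C$, $D$. Then the Weil pairing of $P_E$ satisfies
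$$
\phi_l([Z],[W])=C(W)/D(Z)=\tr\big(m_3([Z],l,[W])\big)^{(-1)^{pq}},
$$
where $m_3$ is the Massey product in $K$-cohomology. If $k=\C$ and both cycles are homologically trivial, this is the Weil pairing of $AJ(Z)$ and $AJ(W)$.
\end{corol}
\begin{proof}
The two trivializations send $s(Z,W)^l$ to $s(lZ,W)=C(W)$ and to $s(Z,lW)=D(Z)$. In $P_{KC}$, write $lz=dh$ and $lw=dh'$. By \eqref{eq-pair}, the corresponding ratio is the trace of the cocycle $hw-(-1)^pzh'$, which defines the Massey product. Now apply Propositions~\ref{prop-KC} and~\ref{prop-IJ}.
\end{proof}

\end{document}
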